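# Planar graphs of maximum degree $d$ can be drawn with $d^{O(\log\log d)}$ slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keszegh, Pach and Pálvölgyi proved that every planar graph of maximum degree $d$ has a crossing-free straight-line drawing with $2^{O(d)}$ slopes. We reduce this to $d^{O(\log\log d)}$. The slopes come from a set that depends only on $d$.

## 1. Introduction

The *planar slope number* of a planar graph is the least number of edge slopes in a crossing-free straight-line drawing of it. Dujmović, Eppstein, Suderman and Wood [4] asked whether it is bounded in terms of the maximum degree $d$. Keszegh, Pach and Pálvölgyi [9], building on Malitz and Papakostas [12], proved the upper bound $2^{O(d)}$ and gave examples requiring $3d-6$ slopes.

To my knowledge, $2^{O(d)}$ is still the best general upper bound; it is the one quoted in the 2026 paper [2]. Polynomial bounds are known for special classes:

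- $d-1$ for outerplanar graphs with $d\ge4$ [10];
- $O(d)$ for partial 2-trees [11] and Halin graphs [3];
- $O(d^2)$ for nested pseudotrees [3];
- $O(d^5)$ for planar partial 3-trees [7].

We prove an almost polynomial bound for all planar graphs. Graphs are finite and simple, and logarithms are to base 2.

**Theorem 1.** *There is an absolute constant $C$ with the following property. For every $d\ge4$ there is a set $S_d\subset\mathbb Q\cup\{\infty\}$ with*
$$|S_d|\le d^{\,C\log\log d}$$
*such that every plane graph of maximum degree at most $d$ has a crossing-free straight-line drawing, with the given embedding, whose edge slopes all lie in $S_d$.*

Thus the exponent $O(d)$ in [9] becomes $O(\log d\,\log\log d)$. We do not settle whether a polynomial bound holds.

**Outline.** As in [9], we represent the vertices by discs and round the centres to grids of different sizes. Adjacent radii can differ by an exponential factor, so rounding each centre separately can leave exponentially many possible edge directions.

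We instead move whole clusters of vertices, so that every edge vector becomes a sum of $O(\log d)$ terms $2^{e_i}z_i$ with short integer vectors $z_i$. We also rescale the clusters, so that the differences $e_{i+1}-e_i$ come from short lists.

The main obstacle is that these moves occur at unboundedly many nested scales, so their distortions could accumulate. Lemma 3 removes this obstacle: collapsing neighbourhoods of all the small clusters to points changes large distances by at most a constant factor. This lets us distort each point at only $O(\log d)$ scales.

Several ingredients adapt known ideas. Lemma 3 uses the fact that bending costs length, as in Jones's travelling salesman theorem [8]. Building Lipschitz functions from lengths of curves inside or outside a set is in the spirit of [1]. Section 4 combines net-trees [6] with union by size. Section 5 uses weight-balanced bisection, as in [14].

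**Conventions.** $B(x,t)$ is the closed disc with centre $x$ and radius $t$. Paths in the plane are polygonal. A set is *$t$-separated* if its distinct points are at distance at least $t$. All implied constants are absolute.

## 2. The initial drawing

Let $G$ be a plane graph with at least two vertices and maximum degree at most $d$. We extend it to a triangulation.

First join the boundary components of each face in a chain, making the graph connected. In each face, with boundary walk $v_1\dots v_m$, draw a cycle $a_1b_1\dots a_mb_m$ of new vertices. Join $a_i$ to $v_i$, join $b_i$ to $v_i$ and $v_{i+1}$, and triangulate the new $2m$-gon by a zigzag. Choose as outer face a zigzag triangle within the original outer face. Surround it by two further triangles, each joined to the previous one by six edges.

The result is a plane triangulation $H\supset G$ of maximum degree at most $\Delta=O(d)$. Every vertex of $G$ is at graph distance at least 3 from the outer vertices of $H$. **Throughout, the integer $\Delta$ is taken larger than a suitable absolute constant.** Put
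$$L=\Delta^5 .$$

We use the Andreev–Thurston circle pattern theorem with all intersection angles equal to $\pi/6$.

**Circle pattern theorem.** *The triangulation $H$ has a crossing-free straight-line drawing, with the given embedding and an equilateral outer triangle, together with radii $r_v>0$, such that every edge $uv$ satisfies*
$$|u-v|^2=r_u^2+r_v^2+\sqrt3\,r_ur_v. \tag{1}$$

See [13]. This is also the case of [5, Theorem 0.9] in which the surface is a disc, all intersection angles are $\pi/6$, and the three boundary turning angles are $2\pi/3$.

Fix this drawing and identify vertices with their positions. Write $D_v=B(v,r_v)$. By (1), $|u-v|\le r_u+r_v$ for every edge $uv$. The *star* of an inner vertex $v$ is the union of the closed faces at $v$. Its *flower* $U_v$ is the union of its star and the discs of its neighbours in $H$.

**Lemma 2.**

(a) *Every angle of an inner face is less than $5\pi/6$. The angle at $u$ in a face $uab$ tends to $5\pi/6$ as $r_u/\min(r_a,r_b)\to0$.*

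(b) *If $v$ is an inner vertex, then $D_v$ lies in the star of $v$, and $|u-v|\ge r_v$ for every other vertex $u$. For every $t>0$, a disc of radius $10t$ meets $O(1)$ discs $D_v$ with $r_v\ge t$. Every point lies in $O(\Delta)$ flowers.*

(c) *For every edge $uv$ of $G$, we have $r_v\le2^Lr_u$.*

(d) *If $v$ is an inner vertex and $0<h\le r_v$, then $B(v,r_v+h)\setminus U_v$ is covered by at most $\Delta$ discs of radius $3h$.*

*Proof.* (a) By the law of cosines, the angle $\theta$ at $u$ satisfies
$$2|u-a||u-b|\cos\theta=2r_u^2+\sqrt3\,r_u(r_a+r_b)-\sqrt3\,r_ar_b .$$
Since $r_ar_b\le|u-a||u-b|$, we get $\cos\theta>-\sqrt3/2$. Dividing the identity by $r_ar_b$ gives the limit.

(b) Let $vab$ be a face, and let $z=(1-t)a+tb$ with $0\le t\le1$. Then
$$
\begin{aligned}
|z-v|^2&=(1-t)|a-v|^2+t|b-v|^2-t(1-t)|a-b|^2\\
&\ge r_v^2+\big((1-t)r_a-tr_b\big)^2 .
\end{aligned}
$$
So the boundary of the star is at distance at least $r_v$ from $v$. This proves the first sentence.

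It follows that almost every point lies in at most six discs, counting the three outer ones. A disc of radius at least $t$ that meets $B(x,10t)$ contains a disc of radius $t$ inside $B(x,12t)$. Comparing areas proves the second sentence.

In particular, every point lies in $O(1)$ discs. It also lies in at most $\Delta+1$ stars, and hence in $O(\Delta)$ flowers.

(c) This is a crude analogue of the ring lemma of Rodin and Sullivan [15]. Let $K=c\Delta$, where $c$ is a large absolute constant. It suffices to show that $r_v/r_u\le K^{\Delta^4}$.

Suppose not. At most $\Delta^4$ vertices lie within graph distance 3 of $v$, so their sorted radii have a gap of ratio at least $K$ between $r_u$ and $r_v$. After rescaling, each of these vertices is either *small*, with radius at most $1/K$, or *large*, with radius at least 1. The vertex $u$ is small and $v$ is large.

Put $x_0=v$ and $y_0=u$. For $i=1,2,3$, go counterclockwise around the inner vertex $x_{i-1}$, starting at its small neighbour $y_{i-1}$. Let $x_i$ be the first large neighbour, and let $y_i$ be the neighbour just before it. A large neighbour exists: otherwise all neighbours would lie within $2/c$ of $y_{i-1}$, and their convex hull could not contain $x_{i-1}$.

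We obtain counterclockwise faces $x_{i-1}y_ix_i$ with $|y_i-u|\le6/c$. Both sides at $y_i$ have length at least 1. By (a), the angle between them tends uniformly to $5\pi/6$ as $c\to\infty$. Inside $B(u,1/5)$, the three faces therefore approximate three consecutive sectors of angle $5\pi/6$. For large $c$, the first and third faces are distinct and have overlapping interiors, a contradiction.

(d) Let $z\in B(v,r_v+h)\setminus U_v$. The segment $vz$ crosses the boundary of the star, which is covered by the discs of the neighbours of $v$. So it meets one such disc $D_u$, and leaves it at a point $z'$. The power of $v$ with respect to $\partial D_u$ gives
$$(r_v+h)^2\ge|z'-v|^2\ge|u-v|^2-r_u^2=r_v^2+\sqrt3\,r_ur_v .$$
Hence $r_u\le2h$ and $|z-z'|\le h$. Thus $z\in B(u,3h)$. ∎

## 3. Collapsing small discs on large circles

**Lemma 3.** *Consider a finite family of discs of radius at most $\rho$. Suppose each is assigned to an inner vertex, with at most $\Delta$ discs assigned to any one vertex. Suppose that every disc assigned to $v$ has its centre on $\partial D_v$ and radius at most $r_v/\Delta^9$. Then every path from a point $x$ to a point $y$ has length at least*
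$$\tfrac12|x-y|-O(\Delta\rho)$$
*outside the union of the family.*

The bound does not depend on how many scales occur. The reason is that a path visiting one of the discs must either bend or travel through a flower, and flowers have bounded overlap.

*Proof.* List the discs as $B_i=B(c_i,\rho_i)$ with $\rho_1\le\rho_2\le\cdots$. Let $v_i$ be the vertex to which $B_i$ is assigned, and put $T_i=\Delta^7\rho_i$. Define densities
$$
w_i(z)=\begin{cases}
0,&z\in B_1\cup\dots\cup B_i,\\
1+\Delta^{-5}\,\#\{j\le i:z\in U_{v_j}\},&\text{otherwise.}
\end{cases}
$$
Then $w_0=1$, and $w_i\ge w_{i-1}$ outside $B_i$. By Lemma 2(b),
$$w_i\le1+O(\Delta^{-3})\le2. \tag{2}$$
For a path $\gamma$, let $\ell_i(\gamma)=\int_\gamma w_i\,ds$. Let $\delta_i(x,y)$ be the infimum of $\ell_i$ over paths from $x$ to $y$. Put
$$E_i(x)=4\sum_{j\le i,\ |x-c_j|\le T_j}\rho_j .$$

Consider the terms of this sum with $t/2<\rho_j\le t$. Their discs $D_{v_j}$ meet $B(x,\Delta^7t)$ and have radius at least $\Delta^7t$. By Lemma 2(b), there are $O(\Delta)$ such terms. Summing over $t=\rho_i,\rho_i/2,\dots$ gives $E_i(x)=O(\Delta\rho_i)$.

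By (2), it now suffices to prove that, for all $i,x,y$,
$$\delta_i(x,y)\ge|x-y|-E_i(x)-E_i(y). \tag{3}$$
This holds for $i=0$. Assume it for $i-1$. In particular, for all points $a,b$,
$$\delta_{i-1}(a,b)\ge|a-b|-O(\Delta\rho_i). \tag{4}$$

Write $c=c_i$, $v=v_i$ and $T=T_i$. Let $\gamma$ be a path from $x$ to $y$. If it misses $B_i$, then $\ell_i(\gamma)\ge\delta_{i-1}(x,y)$, which is enough.

Otherwise, let $\gamma_1$ be its part up to the first point in $B_i$, and let $\gamma_2$ be its part from the last such point. Joining these parts by a chord of $B_i$ shows that
$$\ell_{i-1}(\gamma_1)+\ell_{i-1}(\gamma_2)\ge\delta_{i-1}(x,y)-4\rho_i. \tag{5}$$
If $x$ or $y$ lies in $B(c,T)$, the new term of $E_i$ pays for this loss. So assume that neither does. We show that $\ell_i(\gamma)\ge\delta_{i-1}(x,y)$.

For $j=1,2$, follow $\gamma_j$ away from $B_i$ until it first reaches $\partial B(c,T)$. Call this subpath $\beta_j$. Put $h=T/(20\Delta)$.

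*Case 1: some $\beta_j$ lies in $B(v,r_v+h)$.* By Lemma 2(d), the distances from $c$ of the points of $\beta_j\setminus U_v$ lie in at most $\Delta$ intervals, of total length at most $0.3T$. Hence $[\rho_i,T]$ contains an interval of length $T/(3\Delta)$ free of these distances.

A subpath of $\beta_j$ crosses the corresponding annulus while staying in $U_v$. By (4), its $\ell_{i-1}$-length is at least
$$T/(3\Delta)-O(\Delta\rho_i)\ge\Delta^6\rho_i/4 .$$
By (2), it has Euclidean length at least $\Delta^6\rho_i/8$ outside $B_1\cup\dots\cup B_i$. On that part, $w_i=w_{i-1}+\Delta^{-5}$. The gain is at least $\Delta\rho_i/8\ge4\rho_i$, which pays for the loss in (5).

*Case 2: each $\beta_j$ contains a point $a_j$ with $|a_j-v|>r_v+h$.* Choose coordinates with $c=(0,0)$ and $v=(0,-r_v)$. Since $|a_j|\le T$ and $r_v\ge\Delta^2T$, the second coordinate of $a_j$ is at least
$$h-T^2/(2r_v)\ge h/2 .$$
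Reflect $a_2$ in the horizontal axis. The triangle inequality then gives $(|a_1|+|a_2|)^2\ge|a_1-a_2|^2+h^2$. Therefore
$$|a_1|+|a_2|-|a_1-a_2|\ge\frac{h^2}{4T}=\frac{T}{1600\Delta^2}. \tag{6}$$

Apply (4) to the two subpaths joining $a_1$ and $a_2$ to $B_i$. It shows that the part of $\gamma$ between $a_1$ and $a_2$ has $\ell_i$-length at least
$$|a_1|+|a_2|-O(T/\Delta^6).$$
By (2), the segment $a_1a_2$ has $\ell_{i-1}$-length at most
$$|a_1-a_2|+O(T/\Delta^3).$$
By (6), the second quantity is the smaller. The rest of $\gamma$ avoids $B_i$. Replacing the part between $a_1$ and $a_2$ by the segment therefore gives a path of $\ell_{i-1}$-length at most $\ell_i(\gamma)$.

This completes the induction. ∎

## 4. A hierarchy of clusters

Let $V=V(G)$. Fix a linear order $\prec$ on $V$ in which the radii are nondecreasing. The *owner* $g(u)$ of $u\in V$ is the $\prec$-largest vertex among $u$ and its neighbours in $G$. Put
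$$t(u)=\left\lfloor\log\big(r_{g(u)}/\Delta^{10}\big)\right\rfloor .$$

We construct nested sets $N_k\supset N_{k+1}$ and a rooted forest on $V$. At any time, the *weight* of $u$ is the number of its descendants, including itself, whose owner is $g(u)$.

Choose an integer $k_0\le\min_u t(u)$ such that $V$ is $2^{k_0}$-separated. Put $N_k=V$ for $k\le k_0$. For $k\ge k_0$, obtain $N_{k+1}$ from $N_k$ as follows.

1. Remove the vertices with $t(u)=k$. They become roots.
2. Sort the others by decreasing owner and, for equal owners, by decreasing current weight.
3. Scan them in this order. If an already accepted vertex $w$ satisfies $|u-w|<2^{k+1}$, make $u$ a child of one such $w$. Otherwise accept $u$ into $N_{k+1}$.

Each $N_k$ is $2^k$-separated. The *level* $k(u)$ is the largest $k$ with $u\in N_k$. We have $k(u)\le t(u)$, with equality for roots. Let $n(u)$ be the final weight of $u$, so that $1\le n(u)\le\Delta+1$.

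If $w$ is the parent of $u$, then the construction and Lemma 2(b) give
$$k(w)>k(u),\qquad g(w)\succeq g(u),\qquad \max(r_u,r_w)\le|u-w|<2^{k(u)+1}. \tag{7}$$
If also $g(w)=g(u)$, the sorting rule gives
$$n(w)\ge2n(u). \tag{8}$$

**Lemma 4.** *Let $uv$ be an edge of $G$ with $r_u\le r_v$, and put $k_*=\lfloor\log(r_v/\Delta^{10})\rfloor$. Then $v\in N_{k_*}$, and the chain of ancestors $u=u_0,u_1,\dots$ has a first member $u_s$ in $N_{k_*}$. Moreover:*

(a) *$|u_s-v|\le3r_v$. If $s\ge1$, then $0<k_*-k(u_{s-1})<L$.*

(b) *The owner changes $O(1)$ times along $u_0,\dots,u_s$.*

(c) *We have $s=O(\log\Delta)$ and*
$$\sum_{i<s,\ g(u_i)=g(u_{i+1})}\log\frac{n(u_{i+1})}{n(u_i)}=O(\log\Delta).$$

*Proof.* If $v$ is a root, then $k(v)=t(v)\ge k_*$. Otherwise $2^{k(v)+1}>r_v$ by (7). In both cases $v\in N_{k_*}$. The root above $u$ has level at least $t(u)\ge k_*$, so $u_s$ exists.

By (7), for every $i\le s$ we have $|u_i-u|\le2^{k_*+1}\le r_v$ and $r_{u_i}\le r_v$. Thus $|u_s-v|\le3r_v$. If $s\ge1$, then $2^{k(u_0)+1}>r_u\ge2^{-L}r_v$, which gives the rest of (a).

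Each disc $D_{g(u_i)}$ has radius at least $r_v$ and meets $D_{u_i}\subset B(u,2r_v)$. By Lemma 2(b), only $O(1)$ owners occur. They are monotone along the chain, which proves (b).

Within a run of equal owners, the sum in (c) telescopes to at most $\log(\Delta+1)$. Each term is at least 1 by (8). This proves (c). ∎

Call a pair $(u,k)$, with $u\in V$ and $k$ an integer, *wide* if $k\le k(u)$ and $2^{k+1}>r_u$. For a wide pair, Lemma 2(c) gives $2^{k(u)}\le2^Lr_u/\Delta^{10}<2^{L+k}$. Hence
$$0\le k(u)-k<L. \tag{9}$$
Let $\mathcal I$ be the finite set consisting of all wide pairs and all pairs $(u,k(u))$.

**Lemma 5.** *There are functions $\varphi_{u,k}:\mathbb R^2\to[0,1]$, for $(u,k)\in\mathcal I$, such that:*

(a) *$\varphi_{u,k}$ is $16\cdot2^{-k}$-Lipschitz, equals 1 at $u$, and vanishes outside $B(u,2^k/4)$;*

(b) *almost everywhere,*
$$\sum_{(u,k)\in\mathcal I}2^k|\nabla\varphi_{u,k}|=O(\log\Delta).$$

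For fixed $k$, the discs in (a) are pairwise disjoint, because $N_k$ is $2^k$-separated.

*Proof.* Let $Z_j$ be the union of the discs $B(u,2^k)$ over wide pairs with $k\le j$. Let $d_j(x,y)$ be the infimum, over paths from $x$ to $y$, of the length outside $Z_j$. This is a pseudometric bounded above by Euclidean distance.

For each $u$ contributing to $Z_j$, consider its largest contributing $k$. Since $r_u<2^{k+1}\le2r_{g(u)}/\Delta^{10}$, the owner $g(u)$ is a neighbour of $u$. So $u$ is within $r_u$ of $\partial D_{g(u)}$. Thus $B(u,2^k)$ lies in a disc centred on $\partial D_{g(u)}$ of radius
$$3\cdot2^k\le r_{g(u)}/\Delta^9 .$$
Assign this disc to $g(u)$. Lemma 3 gives
$$d_j(x,y)\ge\tfrac12|x-y|-O(\Delta2^j).$$

Put $m=\lceil2\log\Delta\rceil$ and define
$$\varphi_{u,k}(z)=\max\{0,\ 1-16\cdot2^{-k}d_{k-m}(u,z)\}.$$
If $|z-u|\ge2^k/4$, then $d_{k-m}(u,z)\ge2^k/8-O(2^k/\Delta)\ge2^k/16$. This proves (a). Note also that $\varphi_{u,k}$ is constant on each disc making up $Z_{k-m}$.

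Fix a point $z$ where all the functions are differentiable. Among the wide pairs with $z\in B(u,2^k/4)$, if there are any, choose one with smallest $k$. Every function of scale at least $k+m$ is constant on $B(u,2^k)$, and so has zero gradient at $z$. Hence at most $m$ wide pairs contribute to the sum in (b).

Each vertex $u$ has at most one pair in $\mathcal I$ that is not wide. Its function is supported in $B(u,r_u/8)$, and these discs are pairwise disjoint by Lemma 2(b). The sum is therefore at most $16(m+1)$. ∎

## 5. Rounding differences of levels

From now on, put
$$\eta=1/\log^2\Delta .$$
The next lemma moves weighted integers into fixed lists, with heavier integers going into shorter lists.

**Lemma 6.** *There are sets $A_1\subset A_2\subset\cdots\subset\mathbb R$, depending only on $\Delta$, with $|A_j|\le(\log\Delta)^{5j}$ and the following property. Let $1\le n\le\Delta+1$, and let $\omega_1,\dots,\omega_{L-1}$ be nonnegative integers with sum at most $n$. Then there is a continuous piecewise linear function $f:[0,L]\to\mathbb R$ such that $f(0)=0$, all slopes of $f$ lie in $[1-\eta,1+\eta]$, and*
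$$f(i)\in A_j\quad\text{whenever }\omega_i>n2^{-j}.$$

*Proof.* Put $J=\lceil\log(\Delta+1)\rceil+1$ and $\varepsilon=\eta/J$. Define
$$X=\{\varepsilon2^lz:\ l,z\in\mathbb Z,\ 0\le l\le\log L,\ |z|\le5/\varepsilon\}.$$
Let $A_j=\{0,L\}+X+\dots+X$, with $j$ copies of $X$. Since $0\in X$ and $|X|=O(\log^4\Delta)$, these sets are nested and have the stated sizes.

Start with $f(x)=x$, and mark $0$ and $L$. Perform $J$ rounds. In each round, treat every open interval between consecutive marked points that has positive weight, as follows.

Choose a weighted median $i$, so that each of the two remaining open subintervals has at most half the weight. Let $a$ be an endpoint nearest to $i$, and choose $l$ with $2^l\le|i-a|<2^{l+1}$. Change $f(i)$ by at most $\varepsilon2^l$ so that $f(i)-f(a)\in\varepsilon2^l\mathbb Z$. Interpolate linearly on the two subintervals, and mark $i$.

A round changes each slope by at most $\varepsilon$, so all slopes stay in $[1-\eta,1+\eta]$. In particular, $f(i)-f(a)\in X$. Values at marked points never change, so every point marked by round $j$ has its value in $A_j$.

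After round $j$, each open interval has weight at most $n2^{-j}$. Hence every $i$ with $\omega_i>n2^{-j}$ has been marked. After round $J$, every point of positive weight has been marked, which also covers $j>J$. ∎

For each $w\in V$, apply Lemma 6 with $n=n(w)$. Take $\omega_i$ to be the total weight of the children of $w$ that have owner $g(w)$ and level $k(w)-i$. By (7) and (9), every child $u$ of $w$ satisfies $0<k(w)-k(u)<L$. Call the resulting function $f_w$.

For $(w,k)\in\mathcal I$, write $i=k(w)-k$ and put
$$c_{w,k}=1-\big(f_w(i+1)-f_w(i)\big).$$
Then $|c_{w,k}|\le\eta$. Define
$$
\mu_k(z)=\sum_{(w,j)\in\mathcal I,\ j>k}c_{w,j}\varphi_{w,j}(z),\qquad
\lambda_k=2^{\mu_k},\qquad \sigma_k=k+\mu_k .
$$
Our deformation will turn the scale $2^k$ near $z$ into roughly $2^{\sigma_k(z)}$. For a vertex $u$, write $\sigma(u)=\sigma_{k(u)}(u)$.

The terms of a fixed scale $j$ have disjoint supports. Their sum has absolute value at most $\eta$ and is $16\eta2^{-j}$-Lipschitz. Consequently,
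$$1-\eta\le\sigma_{k+1}(z)-\sigma_k(z)\le1+\eta. \tag{10}$$
Also, whenever $|x-y|\le\Delta^{11}2^k$,
$$
|\mu_k(x)-\mu_k(y)|\le\sum_{j>k}\eta\min\{2,\,16\Delta^{11}2^{k-j}\}
=O(\eta\log\Delta)\le\tfrac1{10}. \tag{11}
$$

Let $w$ be the parent of $u$. For $k(u)<j\le k(w)$, the pair $(w,j)$ is wide by (7). Its function equals 1 at $w$, and all other functions of scale $j$ vanish there. Summing the numbers $1-c_{w,j}$ gives
$$\sigma(w)-\sigma_{k(u)}(w)=f_w\big(k(w)-k(u)\big).$$
By (7) and (11), it follows that
$$\big|\sigma(w)-\sigma(u)-f_w\big(k(w)-k(u)\big)\big|\le\tfrac1{10}. \tag{12}$$

## 6. Deforming the drawing

For $u\in V$, put
$$e(u)=\lfloor\sigma(u)+\log\eta\rfloor .$$
We will move $u$ into the grid $2^{e(u)}\mathbb Z^2$.

Define Lipschitz maps $F_k:\mathbb R^2\to\mathbb R^2$ by descending induction, starting with the identity for all sufficiently large $k$. For each $(u,k)\in\mathcal I$ and $z\in B(u,2^k/4)$, set
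$$
F_{k-1}(z)=F_k(u)+2^{c_{u,k}\varphi_{u,k}(z)}\big(F_k(z)-F_k(u)\big)+\varphi_{u,k}(z)\,\tau_{u,k}. \tag{13}
$$
Outside these disjoint discs, set $F_{k-1}=F_k$. The two definitions agree on the boundary circles.

The vector $\tau_{u,k}$ is zero if $k<k(u)$. If $k=k(u)$, it moves $F_k(u)$ to a nearest point of $2^{e(u)}\mathbb Z^2$. In either case,
$$|\tau_{u,k}|\le\eta2^k\lambda_k(u).$$

For all sufficiently negative $k$, the maps $F_k$ and the functions $\lambda_k$ no longer change. Call them $F$ and $\lambda$.

Once a vertex $u$ has been rounded, it does not move again. Indeed, for $k<k(u)$ it lies in no disc $B(w,2^k/4)$ with $w\in N_k\setminus\{u\}$, and its own step (13) fixes its image. Thus
$$F(u)=F_k(u)\in2^{e(u)}\mathbb Z^2\qquad\text{for all }k<k(u). \tag{14}$$

Write $F_k'$ for the Jacobian matrix and $\|\cdot\|$ for the operator norm.

**Lemma 7.** *For every $k$, we have $\|F_k'/\lambda_k-I\|\le1/10$ almost everywhere.*

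*Proof.* We prove by descending induction that, almost everywhere,
$$\|F_k'/\lambda_k-I\|\le4\eta\sum_{(w,j)\in\mathcal I,\ j>k}2^j|\nabla\varphi_{w,j}|. \tag{15}$$
By Lemma 5, the right side is $O(\eta\log\Delta)\le1/10$. For large $k$, both sides vanish.

Assume (15) for $k$. Consider a disc $B(u,2^k/4)$ with $(u,k)\in\mathcal I$, and omit the subscripts of $c,\varphi,\tau$. By (11) and the induction hypothesis, $F_k$ is $2\lambda_k(u)$-Lipschitz on this disc. There we have $\lambda_{k-1}=2^{c\varphi}\lambda_k$, and differentiating (13) gives
$$F_{k-1}'=2^{c\varphi}F_k'+b\,(\nabla\varphi)^{\mathsf T},$$
where
$$b(z)=c(\ln2)\,2^{c\varphi(z)}\big(F_k(z)-F_k(u)\big)+\tau .$$
The bounds above give
$$|b(z)|\le2\eta2^k\lambda_k(u)\le4\eta2^k\lambda_{k-1}(z).$$
Dividing by $\lambda_{k-1}$ proves (15) for $k-1$ on the disc. Outside these discs, nothing changes. ∎

**Lemma 8.** *Placing every vertex $v$ of $H$ at $F(v)$ gives a crossing-free straight-line drawing with the same embedding.*

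*Proof.* For distinct points $x,y$, let $\bar\lambda>0$ be the mean of $\lambda$ on the segment $xy$. Integrating the bound in Lemma 7 gives
$$|F(y)-F(x)-\bar\lambda(y-x)|\le\tfrac1{10}\bar\lambda|y-x|.$$
This holds for almost all pairs by Fubini's theorem, and then for all pairs by continuity. Thus every edge vector remains nonzero and turns by less than $6^\circ$.

By Lemma 2(a), the largest angle of each inner face lies in $[60^\circ,150^\circ)$. After the move, the corresponding oriented angle lies in $(48^\circ,162^\circ)$. So each inner face remains nondegenerate and keeps its orientation. The same holds for the equilateral outer triangle.

Extend the new vertex positions affinely over the inner faces. The resulting map preserves orientation on every face, and maps the outer boundary homeomorphically onto the boundary of a triangle. By the degree formula, a generic point inside that triangle is covered exactly once, and a generic point outside is not covered. Hence the new faces triangulate the new outer triangle with the original incidences. ∎

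## 7. Counting the slopes

**Lemma 9.** *Let $x,y\in N_k$ satisfy $|x-y|\le R2^k$, where $R\le\Delta^{11}$. Put $e=\lfloor\sigma_k(x)+\log\eta\rfloor-1$. Then*
$$F(x)-F(y)=2^ez\quad\text{for some }z\in\mathbb Z^2\text{ with }|z|\le8R/\eta .$$

*Proof.* By (10) and (11), both $\sigma(x)$ and $\sigma(y)$ are at least $\sigma_k(x)-1/10$. Hence $e(x),e(y)\ge e$, and both images lie in $2^e\mathbb Z^2$.

By (14), the maps $F$ and $F_{k-1}$ agree at $x$ and $y$. Lemma 7, (10) and (11) give
$$|F(x)-F(y)|\le2\lambda_k(x)|x-y|\le2R\,2^{\sigma_k(x)}.$$
Finally, $2^e\ge\eta2^{\sigma_k(x)}/4$. ∎

*Proof of Theorem 1.* Take the drawing of Lemma 8 and delete the added vertices and edges. Let $uv$ be an edge of $G$ with $r_u\le r_v$. Take $k_*$ and $u=u_0,\dots,u_s$ from Lemma 4.

For each $i<s$, apply Lemma 9 to $u_i,u_{i+1}$ with $k=k(u_i)$ and $R=2$. Apply it also to $u_s,v$ with $k=k_*$ and $R=6\Delta^{10}$. Summing gives
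$$F(u)-F(v)=\sum_{i=0}^s2^{e_i}z_i,\qquad z_i\in\mathbb Z^2. \tag{16}$$
For $i<s$, we have
$$e_i=e(u_i)-1,\qquad |z_i|\le16\log^2\Delta .$$
For the last term,
$$e_s=\lfloor\sigma_{k_*}(u_s)+\log\eta\rfloor-1,\qquad |z_s|\le\Delta^{11}.$$
The slope of the edge is determined by $s$, the vectors $z_i$, and the *gaps* $e_{i+1}-e_i$.

Every gap has absolute value at most $2L$. For $i\le s-2$, this follows from (12). For $i=s-1$, it follows from (10), (11) and Lemma 4(a).

Call the $i$-th gap *ordinary* if $i\le s-2$ and $g(u_i)=g(u_{i+1})$. By Lemma 4(b), only $O(1)$ gaps are not ordinary. For an ordinary gap, put
$$j_i=1+\left\lfloor\log\frac{n(u_{i+1})}{n(u_i)}\right\rfloor .$$
Since $n(u_i)>n(u_{i+1})2^{-j_i}$, the choice of $f_{u_{i+1}}$ ensures that
$$f_{u_{i+1}}\big(k(u_{i+1})-k(u_i)\big)\in A_{j_i}.$$
By (12), the gap is an integer within distance 2 of $A_{j_i}$. Given $j_i$, it therefore has at most $5(\log\Delta)^{5j_i}$ possible values. By Lemma 4(c), both $s$ and $\sum j_i$ are $O(\log\Delta)$.

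The number of choices is bounded as follows.

| Data | Number of choices |
|---|---|
| $s$, the positions of the ordinary gaps, and the positive integers $j_i$ | $2^{O(\log\Delta)}$ |
| The $O(1)$ other gaps, and $z_s$ | $\Delta^{O(1)}$ |
| $z_0,\dots,z_{s-1}$ | $(\log\Delta)^{O(\log\Delta)}$ |
| The ordinary gaps | $(\log\Delta)^{O(\log\Delta)}$ |

The product is $\Delta^{O(\log\log\Delta)}$. All the lists of possibilities depend only on $\Delta$, which depends only on $d$.

Let $S_d$ be the set of slopes of the nonzero sums (16) arising from these lists. These slopes are rational or infinite, and they include every edge slope of our drawing. Since $\Delta=O(d)$, we have $|S_d|\le d^{C\log\log d}$ for an absolute constant $C$. ∎

## References

1. G. Alberti, M. Csörnyei, D. Preiss. Structure of null sets in the plane and applications. *European Congress of Mathematics*, EMS, 2005.
2. M. A. Bekos, E. Katsanou, P. Kindermann, M. E. Pavlidi. How many slopes does polynomial area cost? *SWAT 2026*; arXiv:2605.31098.
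3. S. Chaplick, G. Da Lozzo, E. Di Giacomo, G. Liotta, F. Montecchiani. Planar drawings with few slopes of Halin graphs and nested pseudotrees. arXiv:2105.08124.
4. V. Dujmović, D. Eppstein, M. Suderman, D. R. Wood. Drawings of planar graphs with few slopes and segments. *Comput. Geom.* 38 (2007), 194–212.
5. H. Ge, B. Hua, Z. Zhou. Circle patterns on surfaces of finite topological type. arXiv:1909.03419.
6. S. Har-Peled, M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. *SIAM J. Comput.* 35 (2006).
7. V. Jelínek, E. Jelínková, J. Kratochvíl, B. Lidický, M. Tesař, T. Vyskočil. The planar slope number of planar partial 3-trees of bounded degree. arXiv:1012.4137.
8. P. W. Jones. Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102 (1990).
9. B. Keszegh, J. Pach, D. Pálvölgyi. Drawing planar graphs of bounded degree with few slopes. *SIAM J. Discrete Math.* 27 (2013); arXiv:1009.1315.
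10. K. Knauer, P. Micek, B. Walczak. Outerplanar graph drawings with few slopes. arXiv:1205.2548.
11. W. Lenhart, G. Liotta, D. Mondal, R. I. Nishat. Planar and plane slope number of partial 2-trees. *Graph Drawing 2013*.
12. S. Malitz, A. Papakostas. On the angular resolution of planar graphs. *SIAM J. Discrete Math.* 7 (1994), 172–183.
13. A. Marden, B. Rodin. On Thurston's formulation and proof of Andreev's theorem. *Computational Methods and Function Theory*, Lecture Notes in Math. 1435, Springer, 1990.
14. K. Mehlhorn. Nearly optimal binary search trees. *Acta Informatica* 5 (1975).
15. B. Rodin, D. Sullivan. The convergence of circle packings to the Riemann mapping. *J. Differential Geom.* 26 (1987), 349–360.
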